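\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\upharpoonright}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{Dimensions and multipliers of additive groups\\ with $A+\xi A=\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a subgroup $A$ of $\R$, let $X_A$ be the set of $\xi$ with
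$A+\xi A=\R$. For every nonempty set $X$ of irrationals we find all pairs
$(d,p)$ with $d<1$ that occur as the Hausdorff and packing dimensions of a
Borel group with $X\subseteq X_A$. If $X$ lies in a $\sigma$-compact set
of irrationals, the only constraints are $d\le p\le1$ and $d+p\ge1$.
Otherwise $p=1$ and $d$ is arbitrary. We also prove that, for analytic $A$,
the set $X_A$ is either empty or conull, and that it is conull exactly when
$A\times A$ has positive length. Finally, every Borel group of dimension
less than one lies in a Borel $\Q$-vector space of the same Hausdorff
dimension with $X_A=\R\setminus\Q$. These results strengthen recent
existence and extension theorems of Yu.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.}
Primary 28A78; Secondary 03E15, 11B30, 28A80.

\section{Introduction}

Borel subgroups of $\R$ exist in every Hausdorff dimension, by a digit
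construction of Erd\H{o}s and Volkmann \cite{EV}. Elekes and Keleti
\cite{EK} observed that these groups have equal Hausdorff and packing
dimensions. Subrings are rigid by comparison: a proper Borel subring has
Hausdorff dimension zero, by Edgar and Miller \cite{EM} and Bourgain
\cite{Bourgain}. This paper concerns groups that fill the line after one
multiplication and one addition.

For a subgroup $A\subseteq\R$, write
\[
 X_A=\{\xi\in\R:A+\xi A=\R\}.
\]
If $A$ is proper, then $X_A$ contains no rational. Since $A+\xi A$ is the
image of $A\times A$ under $P_\xi(u,v)=u+\xi v$, the study of $X_A$ is a
projection problem. Ye, Yu, and Zhao \cite[Question~1]{YYZ} asked when
$X_A$ is nonempty, how large $A$ must then be, and what can be said about
$X_A$. From Marstrand's theorem \cite{Marstrand} they deduced that $X_A$ is
conull when $A$ is analytic and $\dimH A>1/2$. They also found an $F_\sigma$
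group with $\dimH A\le1/2$ and $X_A\ne\varnothing$.

The strongest results known to us are due to Yu \cite{Yu}. For a
prescribed irrational $\xi$ and any $d\in[0,1)$, his Theorem~1.1 gives an
$F_\sigma$ $\Q$-vector space with $\dimH A=d$ and $\xi\in X_A$. His
Corollary~2.3 allows countably many multipliers, and his Theorem~1.2 gives
a Borel $\Q$-vector space with $\dimH A=0$ and $X_A=\R\setminus\Q$.
These constructions keep the group small along sparse sequences of scales,
and give no upper bound for its packing dimension.

Our first result allows an arbitrary set of multipliers and determines the
exact range of both dimensions. Call a set \emph{$\sigma$-bounded} if it is
covered by countably many compact subsets of $\R\setminus\Q$. Countable
sets of irrationals are $\sigma$-bounded, and so is the conull set of
irrationals that are not Liouville numbers. A $\sigma$-bounded set is
meager, so $\R\setminus\Q$ is not $\sigma$-bounded.

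\begin{theorem}\label{thm:main}
Let $\varnothing\ne X\subseteq\R\setminus\Q$, let $0\le d<1$, and let
$d\le p\le1$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] Some analytic subgroup $A\subseteq\R$ satisfies
\[
 X\subseteq X_A,\qquad \dimH A=d,\qquad \dimP A=p.
\]
\item[\rm(ii)] Some Borel $\Q$-vector subspace has these properties.
\item[\rm(iii)] $d+p\ge1$, and either $p=1$ or $X$ is $\sigma$-bounded.
\end{enumerate}
When these conditions hold, $A$ can be chosen $F_\sigma$ if and only if $X$
is $\sigma$-bounded.
\end{theorem}

Thus any one irrational, however well approximable, is a multiplier of a
group of packing dimension $1/2$, and $1/2$ is optimal. An analytic group
that has all irrationals as multipliers must have packing dimension one.

Our second result shows that a multiplier can never be prescribed in
isolation.

\begin{theorem}\label{thm:zero-one}
For an analytic subgroup $A\subseteq\R$, the following are equivalent.
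\begin{enumerate}
\item[\rm(i)] $A+\xi A=\R$ for some $\xi$.
\item[\rm(ii)] $\HH^1(A\times A)>0$.
\item[\rm(iii)] $A+\xi A=\R$ for Lebesgue-almost every $\xi$.
\end{enumerate}
\end{theorem}

In particular, every group furnished by \cite[Theorem~1.1]{Yu} satisfies
$A+\xi A=\R$ for almost all $\xi$. For these groups,
\cite[Corollary~4.5]{Yu} gives only $\dimH(A+\xi A)=1$ almost everywhere.
The implication from (ii) to (iii) is a projection theorem at the critical
dimension. Its analogue for general planar sets is false, since by
Besicovitch's theorem a purely unrectifiable set of finite length has null
projections in almost all directions \cite[Chapter~18]{Mattila}.

Yu derives his Theorem~1.1 from an extension theorem
\cite[Theorem~2.1]{Yu}, which enlarges an $F_\sigma$ group so that it gains
one multiplier and keeps its Hausdorff dimension. Our third result applies
to all analytic groups and supplies all irrational multipliers.

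\begin{theorem}\label{thm:extension}
Every analytic subgroup $B\subseteq\R$ with $\dimH B<1$ is contained in an
analytic $\Q$-vector subspace $A$ such that
\[
 \dimH A=\dimH B,\qquad X_A=\R\setminus\Q.
\]
If $B$ is Borel, then $A$ can be chosen Borel.
\end{theorem}

Both of our constructions borrow a device from \cite{Yu}: the coefficient
lists of finite sums of generators are treated one at a time, each at its
own scales. The construction for Theorem~\ref{thm:main} adds control at all
remaining scales, and the one for Theorem~\ref{thm:extension} adds a way of
choosing scales suited to an analytic group. The necessity of (iii) in
Theorem~\ref{thm:main}, and Theorem~\ref{thm:zero-one}, rest on additive
combinatorics.

Section~\ref{sec:construction} constructs groups with prescribed
dimensions, and Section~\ref{sec:extension} proves
Theorem~\ref{thm:extension}. Section~\ref{sec:obstruction} completes the
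proof of Theorem~\ref{thm:main}. Section~\ref{sec:zero-one}, which is
independent of these, proves Theorem~\ref{thm:zero-one}.
Section~\ref{sec:applications} gives applications.

\step{Notation.}
We write $\#E$ for cardinality, and $\Sigma_kE$ for the set of sums of at
most $k$ elements of $E\cup(-E)$. A set is $\delta$-separated if distinct
points are at distance at least $\delta$. It is $\delta$-dense in $F$ if it
comes within $\delta$ of each point of $F$. The packing dimension $\dimP E$
is the infimum of those $s$ for which $E$ is covered by countably many
compact sets of upper box dimension at most $s$. We use Frostman's lemma
for analytic sets \cite[Appendix~B]{BP}: if $\HH^s(E)>0$, then a compact
subset of $E$ carries a probability measure with $\mu(B(z,r))\le Cr^s$.
For descriptive set theory we refer to \cite{Kechris}.

A subgroup of $\R$ containing an interval is $\R$, and $X_A$ is invariant
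under integer translations. The $\Q$-span $\bigcup_n\frac1{n!}A$ of a group
$A$ has the same dimensions as $A$, and is Borel or analytic if $A$ is.

\section{Groups with prescribed Hausdorff and packing dimensions}
\label{sec:construction}

\begin{theorem}\label{thm:construction}
Let $X$ be $\sigma$-bounded, and let $0\le d\le p\le1$ with $d+p\ge1$.
There is an $F_\sigma$ $\Q$-vector subspace $A\subseteq\R$ with
$X\subseteq X_A$, $\dimH A=d$, and $\dimP A=p$.
\end{theorem}

\noindent\textit{Idea of the proof.}
We use digit sets $D\subseteq D'$, of dimensions about $d$ and $p$, which
hardly grow under addition. The generators come in pairs $(x,y)$ whose
digits have the form $u(a,b)+v(-b,a)$ with $u\in D$ and $v\in D'$. All sums
of generators then have their digits in a bounded sumset of $D'$, which
bounds the packing dimension. In the particular combination $ax+by$ the
digit $v$ cancels, and this bounds the Hausdorff dimension. We first find
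digit sets that work for a whole compact set of multipliers.

\begin{lemma}\label{lem:digits}
Let $d,p$ be as above, let $k\ge1$, and let $Y\subseteq\R^2$ be a nonempty
compact set of pairs that are linearly independent over $\Q$. There are
$\tau\in(0,1/4]$ and finite sets $0\in D\subseteq D'\subseteq\R$ such that:
\begin{enumerate}
\item[\rm(a)] $\alpha D+\beta D'$ is $\tau$-dense in $[-1,1]$ for every
$(\alpha,\beta)\in Y$;
\item[\rm(b)] $\#\Sigma_kD\le\tau^{-d-1/k}$,
$\#\Sigma_kD'\le\tau^{-p-1/k}$, and $\Sigma_kD'\subseteq[-1/\tau,1/\tau]$;
\item[\rm(c)] $D\cap[0,2]$ and $D'\cap[0,2]$ contain $4\tau$-separated sets
with at least $\tau^{-d+1/k}$ and $\tau^{-p+1/k}$ points, respectively.
\end{enumerate}
\end{lemma}

The proof averages over scales in order to reach every direction, an idea
familiar from \cite{HS}. It ends with a random covering argument of
Lorentz--Ruzsa type, as in \cite{KM}.

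\begin{proof}
Put $\eps=1/(4k^2)$, and fix an integer $L$ with $2k\le L^{\eps/2}$. By
compactness there are $\ell\ge1$ and $\gamma\in(0,1]$ such that, on $Y$,
\[
 |\alpha|+|\beta|\le\ell,\qquad |\alpha m+\beta m'|\ge\gamma
 \quad(m,m'\in\Z,\ 0<\max\{|m|,|m'|\}<L).
\]
Let $n$ be a large integer. All constants below are independent of $n$ and
of $(\alpha,\beta)\in Y$. Put
\[
 Q=L^n,\quad r=\lceil dn\rceil,\quad r'=\lceil pn\rceil,\quad
 \delta=(2\ell+4)/Q,\quad
 \Omega=\{0,\tfrac1Q,\ldots,\tfrac{Q-1}Q\}^{r'}.
\]
For $\omega\in\Omega$ let
\[
 P_\omega=\Bigl\{\frac1{nL}\sum_{i\le r}m_i\omega_i:
            m_i\in\{0,\ldots,L-1\}\Bigr\},
\]
and define $P'_\omega$ in the same way with $r'$ in place of $r$. Then
$0\in P_\omega\subseteq P'_\omega\subseteq[0,1]$. For large $n$,
\begin{equation}\label{eq:gap}
 \#\Sigma_kP_\omega\le(2kL)^r\le Q^{d+\eps},\qquad
 \#\Sigma_kP'_\omega\le(2kL)^{r'}\le Q^{p+\eps}.
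\end{equation}

\step{Averaging over $\omega$.}
Fix $(\alpha,\beta)\in Y$. Choose $m_i$ for $i\le r$ and $m_i'$ for
$i\le r'$ independently and uniformly in $\{0,\ldots,L-1\}$, and put
$m_i=0$ for $i>r$. Then $\frac1{nL}\sum_i(\alpha m_i+\beta m_i')\omega_i$
is a random point of $\alpha P_\omega+\beta P'_\omega$. Let $\kappa_\omega$
be the probability that two independent such points are within $\delta$ of
each other.

The two lists of integers coincide with probability $L^{-r-r'}\le1/Q$. If
they differ, some $\omega_i$ has a coefficient of modulus at least
$\gamma/(nL)$ in the difference of the points. With the other coordinates
fixed, at most $2\delta nLQ/\gamma+1$ values of $\omega_i$ then bring the
points within $\delta$. So the mean of $\kappa_\omega$ over $\Omega$ is at
most $C_1n/Q$.

By Cauchy--Schwarz, $\alpha P_\omega+\beta P'_\omega$ meets at least
$1/\kappa_\omega$ of the intervals $[i\delta,(i+1)\delta)$. It therefore
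contains a $\delta$-separated set $S_\omega$ with at least
$1/(2\kappa_\omega)$ points. List $\Omega$ as $\omega^1,\ldots,\omega^M$,
and put $\tau=Q^{-M}$. The inequality between arithmetic and geometric
means gives
\[
 \prod_{\omega\in\Omega}\#S_\omega\ge\Bigl(\frac Q{2C_1n}\Bigr)^M
 \ge\tau^{-1+\eps}.
\]
Now use each $\omega$ at a scale of its own, by setting
\[
 P=\sum_{i=1}^MQ^{1-i}P_{\omega^i},\qquad
 P'=\sum_{i=1}^MQ^{1-i}P'_{\omega^i},\qquad
 P\subseteq P'\subseteq[0,2].
\]
Two sums $\sum_iQ^{1-i}s_i$ with $s_i\in S_{\omega^i}$, whose terms first
differ at index $i$, are at distance at least
$Q^{1-i}\delta-2\ell Q^{-i}\ge4\tau$. Hence $\alpha P+\beta P'$ contains a
$4\tau$-separated set of at least $\tau^{-1+\eps}$ points.

The same argument applies to $P$ alone and to $P'$ alone. The probability
that the lists coincide is then at most $Q^{-d}$ or $Q^{-p}$. We obtain
$4\tau$-separated subsets of $P$ and $P'$ with at least $\tau^{-d+\eps}$
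and $\tau^{-p+\eps}$ points.

\step{Filling the gaps.}
Put $C_2=(2\ell+2)/\gamma$. Let $T$ consist of $0$ and
$\lceil\tau^{-2\eps}\rceil$ independent uniform points of $[-C_2,C_2]$.
For $(\alpha,\beta,t)\in Y\times[-1,1]$, the $\tau/2$-neighborhood of
$t-(\alpha P+\beta P')$ has measure at least $\tau^\eps$ and lies in
$\alpha[-C_2,C_2]$. So the probability that $\alpha T$ misses it is at most
$\exp(-\tau^{-\eps}/(2\ell C_2))$. Apply this to $O(\tau^{-3})$ triples
forming a net of mesh $\tau/(2C_2+10)$ in $Y\times[-1,1]$. For large $n$
some $T$ succeeds for all of them, and then $\alpha(P+T)+\beta P'$ is
$\tau$-dense in $[-1,1]$ for every $(\alpha,\beta)\in Y$.

The sets $D=P+T$ and $D'=P'+T$ satisfy (a) and (c). They are bounded
independently of $n$, and $\#\Sigma_kT\le(2\#T)^k\le\tau^{-3k\eps}$.
Since $(3k+1)\eps\le1/k$, \eqref{eq:gap} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
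Cover $X$ by increasing nonempty compact sets $X_j\subseteq\R\setminus\Q$.
Let $\mathcal C_j$ be the set of nonzero integer pairs $(a,b)$ with
$|a|,|b|\le j$. Lemma~\ref{lem:digits}, applied with $k=j^2$ and
\[
 Y=\{(a+b\xi,\,a\xi-b):(a,b)\in\mathcal C_j,\ \xi\in X_j\},
\]
gives $\tau_j,D_j,D_j'$.

\step{Stages and phases.}
We divide the levels $n=1,2,\ldots$ into consecutive finite intervals
called stages, and each stage into consecutive intervals called phases.
Writing $j(n)$ for the stage that contains $n$, put
\[
 \delta_0=1,\qquad\delta_n=\delta_{n-1}\tau_{j(n)},\qquad
 Z=\prod_{n\ge1}\bigl(D_{j(n)}\times D'_{j(n)}\bigr).
\]
Suppose that the stages before $j$ have been defined and end at level
$N_j$, where $N_1=0$. Elements of $Z$ have finitely many prefixes of length
$N_j$. Stage $j$ has one phase for each map $c$ from these prefixes to
$\mathcal C_j$. Each phase $n_0<n\le n_1$ is made so long that
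\begin{equation}\label{eq:phase}
 \delta_{n_1}\le(\delta_{n_0}\tau_{j+1})^j.
\end{equation}
This ensures $\log\tau_{j(n+1)}/\log\delta_n\to0$. Since also
$\delta_{n+1}\le\delta_n/4$, we have
\begin{equation}\label{eq:tail}
 \delta_{n+1}=\delta_n^{1+o(1)},\qquad
 \sum_{l>n}\delta_{l-1}/\tau_{j(l)}\le\delta_n^{1-o(1)}.
\end{equation}

Let $z=(u_n,v_n)_n\in Z$. If $n$ belongs to the phase of $c$ in stage $j$,
put $(a^z_n,b^z_n)=c(z\res N_j)$. Define
\[
 x(z)=\sum_n\delta_{n-1}(a^z_nu_n-b^z_nv_n),\qquad
 y(z)=\sum_n\delta_{n-1}(b^z_nu_n+a^z_nv_n).
\]
By (b) and \eqref{eq:tail}, these series converge uniformly, so $x$ and $y$
are continuous. Let
\[
 K=\Bigl\{\sum_n\delta_{n-1}u_n:u_n\in D_{j(n)}\Bigr\},\qquad
 A=\operatorname{span}_\Q\bigl(K\cup x(Z)\cup y(Z)\bigr).
\]
As the span of a compact set, $A$ is $F_\sigma$.

\step{Surjectivity.}
Let $\xi\in X_j$ and $|t|\le\delta_{N_j}$. The $n$th digit of
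$x(z)+\xi y(z)$ is
\[
 (a^z_n+b^z_n\xi)u_n+(a^z_n\xi-b^z_n)v_n,
\]
and $(a^z_n,b^z_n)$ depends only on earlier levels. Take $u_n=v_n=0$ for
$n\le N_j$. By (a), we can choose the later digits successively so that the
$n$th partial sum is within $\delta_n$ of $t$. Then $t=x(z)+\xi y(z)$. Thus
$A+\xi A$ contains an interval, and $\xi\in X_A$.

\step{Upper bounds.}
The space $A$ is a countable union of rational multiples of sets
\[
 W=\Sigma_kK+\Bigl\{\sum_{i=1}^r\bigl(a_ix(z_i)+b_iy(z_i)\bigr):
     z_i\in U_i\Bigr\},
\]
where $U_1,\ldots,U_r$ are disjoint cylinders of $Z$ and the $(a_i,b_i)$
are nonzero integer pairs. Fix such a set. At a level $n$ of stage $j$, the
$i$th summand contributes the digit
\begin{equation}\label{eq:digit}
 (a_ia+b_ib)u+(b_ia-a_ib)v,
\end{equation}
where $(a,b)=(a^{z_i}_n,b^{z_i}_n)$ and $(u,v)=z_i(n)$. So the $n$th digit
of a point of $W$ is a sum of $O(j)$ elements of $\pm D_j'$, and lies in
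$\Sigma_{j^2}D'_j$ once $j$ is large. By (b), there are at most
$\delta_n^{-p-o(1)}$ partial sums up to level $n$. By \eqref{eq:tail}, $W$
has upper box dimension at most $p$.

For every large $j$, stage $j$ has a phase $n_0<n\le n_1$ whose map $c$
equals $(a_i,b_i)$ on all prefixes inside $U_i$, for each $i$. In this
phase the coefficient of $v$ in \eqref{eq:digit} vanishes, so the digits
lie in $\Sigma_{j^2}D_j$. By \eqref{eq:phase}, the number of partial sums
up to level $n_1$ is at most
\[
 \delta_{n_0}^{-p-o(1)}(\delta_{n_1}/\delta_{n_0})^{-d-1/j^2}
 \le\delta_{n_1}^{-d-o(1)}.
\]
So $W$ has lower box dimension at most $d$. It follows that $\dimH A\le d$
and $\dimP A\le p$.

\step{Lower bounds.}
Choose the digits of a point of $K$ independently and uniformly from the
separated sets given by (c). Two such points whose digits first differ at
level $l$ are at distance at least
$4\delta_l-2\sum_{l'\ge l}\delta_{l'}>\delta_l$. An interval of length
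$\delta_n$ therefore has mass at most $\delta_n^{d-o(1)}$. The mass
distribution principle and \eqref{eq:tail} give $\dimH K\ge d$.

Finally, let $U\subseteq Z$ be a cylinder. For large $j$, consider the
phase $n_0<n\le n_1$ of stage $j$ with $c\equiv(1,0)$. In this phase the
digits of $y$ are the $v_n$. Fix the earlier digits compatibly with $U$,
let these $v_n$ range over the separated subset of $D_j'$, and set all
remaining digits to zero. We obtain at least $\delta_{n_1}^{-p+o(1)}$
points of $y(U)$ that are $\delta_{n_1}$-separated. So $y(U)$ has upper box
dimension at least $p$. If countably many closed sets cover $y(Z)$, one of
them contains some $y(U)$, by the Baire category theorem. Hence
$\dimP A\ge p$.
\end{proof}

\section{Extensions with all irrational multipliers}
\label{sec:extension}

\noindent\textit{Idea of the proof of Theorem~\ref{thm:extension}.}
We recast the construction of \cite[Section~3]{Yu} as a Baire category
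argument. The new generators must be small at scales where $B$ is also
small. An analytic group need not have a compact exhaustion from which to
read off such scales. Instead we observe that the sets of scales on which
$B$ is large form an ideal, and apply the following theorem of Talagrand
\cite[Th\'eor\`eme~21]{Talagrand}. \emph{If a proper ideal on $\N$ contains
the finite sets and has the Baire property, then there are
$n_1<n_2<\cdots$ such that no member of the ideal contains infinitely many
of the intervals $[n_j,n_{j+1})$.}

\begin{lemma}\label{lem:scales}
Let $B$ be an analytic subgroup of $\R$, and let $s>\dimH B$. There are
positive integers $n_1<n_2<\cdots$ with the following property. If a
nonempty compact set $K$ is covered by $j$ intervals of length
$2^{-n_{j+1}}$ for infinitely many $j$, then $\dimH(B+K)\le s$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ consist of the sets $S\subseteq\N$ for which there are a
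constant $C$ and a Borel probability measure $\nu$, concentrated on $B$,
with
\begin{equation}\label{eq:frostman-scales}
 \nu(J)\le C2^{-ns}\quad\text{for all $n\in S$ and all open intervals $J$
 of length $2^{-n}$}.
\end{equation}
This family contains the finite sets and is closed under subsets. It is
closed under finite unions, because $B$ is a group and
\eqref{eq:frostman-scales} survives convolution with a probability measure.
Since $s>\dimH B$, we have $\N\notin\mathcal I$.

By the Jankov--von Neumann theorem \cite[18.1]{Kechris}, a probability
measure concentrated on a continuous image of a Polish space lifts to that
space. Fix a continuous surjection $\pi:\N^\N\to B$. For each $C\in\N$, the
pairs $(S,\widetilde\nu)$ such that $\pi_*\widetilde\nu$ satisfies
\eqref{eq:frostman-scales} form a closed set in the weak topology.
So $\mathcal I$ is analytic, and Talagrand's theorem supplies the $n_j$.

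Let $K$ be as in the statement, and let $S$ be the union of the intervals
$[n_j,n_{j+1})$ for the relevant $j$. Then $S\notin\mathcal I$. For $n\in S$,
the set $K$ is covered by $n$ intervals of length $2^{-n}$. Suppose that
$\dimH(B+K)>s'>s$, and take an $s'$-Frostman measure $\rho$ on $B+K$.
Lifting it to $\N^\N\times K$, we write $\rho$ as the law of $b+t$, for a
random pair $(b,t)\in B\times K$. If $\nu$ is the law of $b$, then for
$n\in S$ and $J$ of length $2^{-n}$,
\[
 \nu(J)\le\rho(J+K)=O(n2^{-ns'})=O(2^{-ns}).
\]
Hence $S\in\mathcal I$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
We may assume that $B$ is a $\Q$-vector space. Being a proper subgroup with
the Baire property, $B$ is meager. Choose dense open sets $O_l$ whose
intersection misses $B$. For each rational $s>\dimH B$, take the integers
$n_j(s)$ from Lemma~\ref{lem:scales}.

Let $Z=2^\N\times2^\N$, and let $\xi(z),\beta(z)\in[0,1]$ be the reals whose
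binary expansions are the two coordinates of $z$. To a continuous function
$g:Z\to\R$ associate $h=\beta-\xi g$. A \emph{pattern} $\Pi$ consists of
disjoint nonempty clopen sets $U_1,\ldots,U_r\subseteq Z$, with $r\ge1$,
and rational pairs $(a_i,b_i)$ such that $a_i-b_i\xi$ has no zero on $U_i$.
There are countably many patterns. Put
\[
 K_\Pi(g)=\Bigl\{\sum_{i=1}^r(a_ig+b_ih)(z_i):z_i\in U_i\Bigr\}.
\]

\step{A generic choice of $g$.}
Given $\Pi$ and $l$, the functions $g$ for which $K_\Pi(g)$ is a finite
subset of $O_l$ are dense in the uniform norm. This is the cancellation
step of \cite{Yu}. Approximate $a_ig+b_ih=(a_i-b_i\xi)g+b_i\beta$ on $U_i$
by a locally constant function $f_i$. The sums $\sum_if_i(z_i)$ form a
finite set, which we move into $O_l$ by adding a small constant to $f_1$.
Then replace $g$ on $U_i$ by $(f_i-b_i\beta)/(a_i-b_i\xi)$.

It follows that, for each $\Pi,l,s$, both of the following open conditions
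on $g$ are dense:
\begin{itemize}
\item $K_\Pi(g)\subseteq O_l$;
\item for some $j\ge l$, the set $K_\Pi(g)$ is covered by $j$ open
intervals of length $2^{-n_{j+1}(s)}$.
\end{itemize}
Fix $g$ satisfying all these conditions. For every pattern,
\begin{equation}\label{eq:generic}
 K_\Pi(g)\cap B=\varnothing,\qquad \dimH(B+K_\Pi(g))\le\dimH B.
\end{equation}

\step{Verification.}
Let $Z'=\{z:\xi(z)\notin\Q\}$, and let $A$ be the span of
$B\cup g(Z')\cup h(Z')$. Suppose $z_1,\ldots,z_r\in Z'$ are distinct and the
rational pairs $(a_i,b_i)$ are nonzero. Then $a_i-b_i\xi(z_i)\ne0$, so small
clopen neighborhoods of the $z_i$ form a pattern $\Pi$, and
$\sum_i(a_ig+b_ih)(z_i)\in K_\Pi(g)$. By \eqref{eq:generic},
$\dimH A=\dimH B$, and in particular $A$ is proper. The identity
$h+\xi g=\beta$ shows that $X_A$ contains every irrational in $[0,1]$.
Therefore $X_A=\R\setminus\Q$.

Order $Z$ lexicographically. Then $A$ is the union of $B$ and the images of
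the countably many continuous maps
\[
 (b,z_1,\ldots,z_r)\longmapsto b+\sum_i(a_ig+b_ih)(z_i)
 \qquad(b\in B,\ z_1<\cdots<z_r\text{ in }Z'),
\]
one for each list of nonzero rational pairs. So $A$ is analytic. By the
first part of \eqref{eq:generic}, no nontrivial combination of the new
generators lies in $B$, so each of these maps is injective. If $B$ is
Borel, their images are Borel by the Lusin--Souslin theorem
\cite[15.1]{Kechris}, as in \cite{EK,Yu}.
\end{proof}

\section{An obstruction from packing dimension}
\label{sec:obstruction}

\begin{theorem}\label{thm:obstruction}
If $A$ is an analytic subgroup of $\R$ with $\dimP A<1$, then $X_A$ is
$\sigma$-bounded.
\end{theorem}

\noindent\textit{Idea of the proof.}
Otherwise $A\times A$ has a part in which every piece has a full
projection, at all scales, in some rational direction. Rational
combinations of elements of $A$ remain in $A$, so they are small on a
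further piece. Ruzsa's triangle inequality turns this contrast into a fixed
gain in dimension, and the gain can be repeated indefinitely.

\begin{proof}
We may assume that $A$ is a $\Q$-vector space. Cover it by compact sets
$F_n$ of upper box dimension at most $s<1$. Suppose that $X_A$ is not
$\sigma$-bounded. Then neither is $X_A\cap[1,2]$.

Let $N(E,\delta)$ be the least number of intervals of length $\delta$ that
cover $E$. Fix a nonprincipal ultrafilter on $\N$. For a nonempty bounded
set $E$, let $\Delta(E)\in[0,1]$ be the limit of $\frac1n\log_2N(E,2^{-n})$
along this ultrafilter. The function $\Delta$ is monotone and invariant
under nonzero dilations, and $\Delta(F_n)\le s$. Ruzsa's inequality
$\#(E_1-E_3)\,\#E_2\le\#(E_1-E_2)\,\#(E_2-E_3)$ for finite sets
\cite[Chapter~2]{TV}, applied after rounding to the grid $2^{-n}\Z$, gives
\[
 \Delta(E_1-E_3)+\Delta(E_2)\le\Delta(E_1-E_2)+\Delta(E_2-E_3).
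\]
Apply this to the triples $(E,-F,-qE')$ and $(F,-qF',qE')$, where $q\ne0$,
and add. The result is
\begin{equation}\label{eq:ruzsa}
 \Delta(E+qE')+\Delta(F)+\Delta(F')
 \le\Delta(E+F)+\Delta(E'+F')+\Delta(F+qF').
\end{equation}

\step{Rational directions.}
Take a continuous surjection $(x,y):\N^\N\to A\times A$. Call
$V\subseteq\N^\N$ \emph{negligible} if the irrationals $\xi\in[1,2]$ for
which $(x+\xi y)(V)$ is not Lebesgue null form a $\sigma$-bounded set. The
negligible sets form a proper $\sigma$-ideal. Removing all negligible open
sets leaves a nonempty closed set with no nonempty negligible relatively
open subset. Let $W$ be a nonempty relatively open part of it on which $x$
and $y$ are bounded. Then $W$ is Polish.

We claim that every nonempty open $V\subseteq W$ admits a rational
$q\in[1,2]$ with
\begin{equation}\label{eq:rational}
 \Delta\bigl(x(V)+qy(V)\bigr)=1.
\end{equation}
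Indeed, for some $\eta>0$, the irrationals $\xi\in[1,2]$ for which
$(x+\xi y)(V)$ has outer measure at least $\eta$ do not form a
$\sigma$-bounded set. Their closure therefore contains a rational $q$. For
any $\delta>0$, the $\delta$-neighborhood of $(x+qy)(V)$ contains
$(x+\xi y)(V)$ when $\xi$ is close enough to $q$. So this neighborhood has
measure at least $\eta$, which proves \eqref{eq:rational}.

\step{The increment.}
Say that a bounded continuous map $f:U\to A$ on a nonempty Polish space
\emph{attains} $t$ if $\Delta(f(U'))\ge t$ for every nonempty open
$U'\subseteq U$. A constant map attains $0$, and no map attains a number
greater than $1$. Put $c=(1-s)/2$. To reach a contradiction, it suffices to
show that if $f$ attains $t$, then some map attains $t+c$.

If $f(u)+x(w)$ attains $t+c$ on $U\times W$, we are done. Otherwise there
are nonempty open sets $U_0,V_0$ with $\Delta(f(U_0)+x(V_0))<t+c$. Let
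$U'\subseteq U_0$ and $V\subseteq V_0$ be nonempty and open, and choose $q$
as in \eqref{eq:rational}. The continuous map $f(u)+qf(u')$ takes values
in $A$. By the Baire category theorem, there are nonempty open sets
$U_1,U_2\subseteq U'$ with $f(U_1)+qf(U_2)\subseteq F_n$ for some $n$.
Applying \eqref{eq:ruzsa} to $x(V),y(V),f(U_1),f(U_2)$ gives
\[
 1+2t\le(t+c)+\Delta\bigl(y(V)+f(U')\bigr)+s.
\]
Thus $\Delta(y(V)+f(U'))\ge t+c$, and $f(u)+y(w)$ attains $t+c$ on
$U_0\times V_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (ii) implies (i). Assume (i). Since a Lipschitz map takes
$A\times A$ onto $\R$, the product inequality \cite[Theorem~8.10]{Mattila}
gives
\begin{equation}\label{eq:product}
 1\le\dimH(A\times A)\le\dimH A+\dimP A.
\end{equation}
Together with Theorem~\ref{thm:obstruction}, this proves (iii).

Assume (iii). If $X$ is $\sigma$-bounded, Theorem~\ref{thm:construction}
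gives (ii) with an $F_\sigma$ space. Otherwise $p=1$. In that case take a
group $B$ with $\dimH B=d$ and $\dimP B=1$ from
Theorem~\ref{thm:construction}, and apply Theorem~\ref{thm:extension}.

Finally, suppose that a proper subgroup $A$ is an increasing union of
compact sets $K_n$. For a rational interval $J$, the set of $\xi$ with
$J\subseteq K_n+\xi K_n$ is closed and contained in $X_A$. By the Baire
category theorem, these countably many sets cover $X_A$. So $X_A$ is
$\sigma$-bounded.
\end{proof}

\section{From one multiplier to almost all}
\label{sec:zero-one}

Write $e_\zeta(z)=\exp(\sqrt{-1}\,\zeta\cdot z)$ and
$\widehat\mu(\zeta)=\int e_\zeta\,d\mu$. We deduce
Theorem~\ref{thm:zero-one} from a statement about planar measures.

\begin{theorem}\label{thm:fourier}
There is an absolute constant $m\in\N$ with the following property. Let
$\mu$ be a compactly supported Borel probability measure on $\R^2$ with
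$\mu(B(z,r))\le C_0r$ for all $z$ and $r$. Then
\[
 \int_\R|\widehat\mu(t\theta)|^m\,dt<\infty
 \qquad\text{for almost every unit vector }\theta.
\]
\end{theorem}

\noindent\textit{Idea of the proof.}
Kaufman's proof of Marstrand's theorem \cite{Kaufman} integrates in polar
coordinates. At the critical dimension each dyadic annulus contributes a
bounded amount, and the sum may diverge. It does diverge when $\mu$ lives
on a segment, but then a single direction is responsible. We show that
this is essentially the only way to diverge. If many annuli contribute in
different directions, the large Fourier coefficients yield a set of
frequencies with small doubling. Each change of direction forces that set
to grow under addition, so there cannot be many changes.

We use two standard results about finite subsets of abelian groups
\cite[Chapters~2 and~6]{TV}. Here $K\ge2$, and the constants $O(1)$ are
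absolute.
\begin{itemize}
\item \emph{Balog--Szemer\'edi--Gowers.} If
$\zeta_1-\zeta_2=\zeta_3-\zeta_4$ has at least $(\#\Lambda)^3/K$ solutions
in $\Lambda$, then some $T\subseteq\Lambda$ satisfies
$\#T\ge K^{-O(1)}\#\Lambda$ and $\#(T-T)\le K^{O(1)}\#T$.
\item \emph{Pl\"unnecke--Ruzsa.} If $\#(T-T)\le K\#T$, then a sum of $k$
sets, each equal to $T$ or $-T$, has at most $K^k\#T$ elements.
\end{itemize}

After a dilation, assume that $\mu$ is supported in the unit disc. For any
measure $0\le\nu\le\mu$, the function $\widehat\nu$ is then $1$-Lipschitz.
Moreover,
\begin{equation}\label{eq:energy}
 \int_{B(\omega,r)}|\widehat\nu|^2\le Cr\qquad(\omega\in\R^2,\ r>0),
\end{equation}
where $C$ depends only on $C_0$. Indeed,
\[
 \int|\widehat\nu(\zeta)|^2e^{-|\zeta-\omega|^2/(2r^2)}\,d\zeta
 \le2\pi r^2\iint e^{-r^2|z-z'|^2/2}\,d\mu(z)\,d\mu(z')=O(C_0r).
\]
Throughout this section $\eps$ is a sufficiently small power of $1/2$, and
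$\Gamma=\eps\Z^2$. Integrating over the squares of side $\eps$ centered at
points of $\Gamma$, we obtain from \eqref{eq:energy} that
\begin{equation}\label{eq:count}
 \#\{\zeta\in\Gamma\cap B(\omega,r):|\widehat\nu(\zeta)|\ge\eps^{1/4}\}
 \le\eps^{-3}r\qquad(r\ge1).
\end{equation}
The \emph{direction} of $\zeta\ne0$ is the line $\R\zeta$. Distances between
directions are angles in $\R/\pi\Z$.

\begin{lemma}\label{lem:turns}
There is an absolute constant $\gamma\in(0,1)$ such that the following holds
for all sufficiently small $\eps$. Let $R_1,\ldots,R_n\ge1$ satisfy
$R_{i+1}\ge\eps^{-12}R_i$. Let $E_i\subseteq\Gamma$ satisfy $\#E_i\ge R_i$
and
\[
 R_i/2\le|\zeta|\le3R_i,\qquad|\widehat\mu(\zeta)|\ge\eps^\gamma
 \qquad(\zeta\in E_i).
\]
Suppose that, for $i\ne i'$, all directions in $E_i$ are at distance at
least $\eps$ from all directions in $E_{i'}$. Then $n<\eps^{-1/4}$.
\end{lemma}

\begin{proof}
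Let $L>200$ be an absolute integer constant, to be fixed below. Put
\[
 \gamma=\frac1{L3^L},\qquad\lambda=\eps^\gamma,\qquad
 \lambda_l=\lambda^{5\cdot3^l}\quad(0\le l\le L),\qquad K=\eps^{-5/L}.
\]
Thus $\lambda_{l+1}=\lambda_l^3$, and
$\lambda\ge\lambda_l\ge1/K\ge\eps^{1/4}$. Suppose that $n\ge\eps^{-1/4}$.

\step{A common part of the measure.}
Choose unimodular numbers $c_\zeta$ with
$c_\zeta\widehat\mu(\zeta)=|\widehat\mu(\zeta)|$, and put
\[
 g_i=\frac1{\#E_i}\sum_{\zeta\in E_i}\operatorname{Re}(c_\zeta e_\zeta).
\]
Then $|g_i|\le1$ and $\int g_i\,d\mu\ge\lambda$. Split $\{1,\ldots,n\}$
into $M=\lceil4/\lambda\rceil$ consecutive blocks, each of size at least
$\lambda n/10$. For a block $I$, let $G_I$ be the average of the $g_i$ over
$i\in I$, and let $F_I=\{G_I\ge\lambda/2\}$. Then $\mu(F_I)\ge\lambda/2$,
so $\sum_I\mu(F_I)\ge2$. By Bonferroni's inequality, there are blocks $I$
and $I'$, with $I$ preceding $I'$, such that
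$\mu(F_I\cap F_{I'})\ge2/M^2\ge\lambda^3$.

Let $\nu$ be the restriction of $\mu$ to $F_I\cap F_{I'}$. Since
$\int G_{I'}\,d\nu\ge\lambda^4/2\ge2\lambda_0$, there is $j\in I'$ such that
$|\widehat\nu|$ has mean at least $2\lambda_0$ on $E_j$. Put $R=R_j$. Then
$|\widehat\nu|\ge\lambda_0$ at no fewer than $\lambda_0R\ge\eps R$ points of
$E_j$.

\step{A set with small doubling.}
For $0\le l\le L$, let
\[
 \Lambda_l=\{\zeta\in\Gamma:|\zeta|\le3^{l+1}R,\
                  |\widehat\nu(\zeta)|\ge\lambda_l\}.
\]
We have $\#\Lambda_0\ge\eps R$, and $\#\Lambda_L\le\eps^{-4}R$ by
\eqref{eq:count}. So we can fix $l<L$ with
$\#\Lambda_{l+1}\le K\#\Lambda_l$.

For a nonempty $T\subseteq\Lambda_l$, let $f_T$ be the average of
$c'_\zeta e_\zeta$ over $\zeta\in T$, where $c'_\zeta$ is unimodular and
$c'_\zeta\widehat\nu(\zeta)=|\widehat\nu(\zeta)|$. By Cauchy--Schwarz,
\begin{equation}\label{eq:fT}
 \int|f_T|^2\,d\nu\ge\lambda_l^2.
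\end{equation}
Take first $T=\Lambda_l$ and expand the square. The mean of
$|\widehat\nu(\zeta-\zeta')|$ over $\zeta,\zeta'\in\Lambda_l$ is at least
$\lambda_l^2\ge2\lambda_{l+1}$. Hence $\zeta-\zeta'\in\Lambda_{l+1}$ for a
proportion at least $1/K$ of the pairs. By Cauchy--Schwarz again,
$\zeta_1-\zeta_2=\zeta_3-\zeta_4$ has at least $(\#\Lambda_l)^3/K^3$
solutions in $\Lambda_l$. From now on, $T\subseteq\Lambda_l$ is a set with
\[
 \#T\ge K^{-O(1)}\#\Lambda_l,\qquad\#(T-T)\le K^{O(1)}\#T.
\]

\step{Adjoining the earlier scales.}
Since $G_I\ge\lambda/2$ holds $\nu$-almost everywhere, \eqref{eq:fT} gives
\[
 \int G_I|f_T|^2\,d\nu\ge\lambda\lambda_l^2/2\ge3\lambda_{l+1}.
\]
Choose $i\in I$, then $s\in E_i$, and independently $\zeta,\zeta'\in T$,
all uniformly. Expanding the integral shows that
$|\widehat\nu(s+\zeta-\zeta')|$ has mean at least $3\lambda_{l+1}$. As
$|s|\le3R$, it follows that $s+\zeta-\zeta'\in\Lambda_{l+1}$ with
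probability at least $2/K$.

Let $S$ be the set of $s\in\bigcup_{i\in I}E_i$ for which the conditional
probability of this event is at least $1/K$. Then $s\in S$ with probability
at least $1/K$. Call $i\in I$ \emph{good} if
$\#(S\cap E_i)\ge\#E_i/(2K)$. The number of good indices is at least
\begin{equation}\label{eq:good}
 \frac{\#I}{2K}\ge\frac n{20K^2}\ge\eps^{-1/5}.
\end{equation}

For $s\in S$, the set $s+T-T$ contains at least $\#T/K$ points of
$\Lambda_{l+1}$. Let $S_0\subseteq S$ be maximal such that the sets $s+T-T$,
for $s\in S_0$, are disjoint. Then $\#S_0\le K\#\Lambda_{l+1}/\#T\le K^{O(1)}$,
and the set $H=S\cup(T-T)$ is contained in $(S_0\cup\{0\})+T+T-T-T$. The
Pl\"unnecke--Ruzsa inequality gives $\#(T+H+H)\le K^{O(1)}\#T$. The exponent
here does not depend on $L$. We now fix $L$ so large that
\begin{equation}\label{eq:doubling}
 \#(T+H+H)\le\eps^{-1/10}\#T.
\end{equation}

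Let $r\ge1$. By \eqref{eq:count}, a maximal $3r$-separated subset of $T$ has
at least $\eps^3\#T/(3r)$ points. The translates of $(H+H)\cap B(0,r)$ by
these points are disjoint subsets of $T+H+H$. Therefore
\begin{equation}\label{eq:local}
 \#\bigl((H+H)\cap B(0,r)\bigr)\le\eps^{-4}r\qquad(r\ge1).
\end{equation}

\step{A change of direction produces a new element.}
We claim that for good indices $i<i'$ there is $w\in H+H$ with
\begin{equation}\label{eq:escape}
 |w|\le\eps^{-10}R_{i'},\qquad\operatorname{dist}(w,H)>\eps^2R_i.
\end{equation}
Suppose not, and put $R'=R_{i'}$ and $\rho=\eps^2R_i$. Then we can add two
elements of $H$ and return to $H$ with an error of at most $\rho$, provided
that the sum has norm at most $\eps^{-10}R'$. All the sums below satisfy
this bound.

Choose $s\in S\cap E_i$ and $s'\in S\cap E_{i'}$. Start at $0\in H$ and add
$s$ a total of $k=\lceil R'/|s|\rceil$ times, returning to $H$ each time. We
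arrive at $h\in H$ with $|h-ks|\le k\rho\le2\eps^2|ks|$. Hence
$R'/2\le|h|\le3R'$, and the directions of $h$ and $s'$ are at distance at
least $\eps/2$.

Put $N=\eps^{-9}$. For integers $0\le a,b<N$, adding $h$ and $s'$ in the
same way gives $h_{a,b}\in H$ with
\[
 |h_{a,b}-ah-bs'|\le2N\rho\le\eps^2R'.
\]
Distinct points $ah+bs'$ are at distance at least $(R'/2)\sin(\eps/2)$, so
the $N^2$ points $h_{a,b}$ are $\eps R'/6$-separated. The set
$S\cap E_{i'}$ has at least $\eps R'$ points. It lies in $B(0,3R')$, which
is covered by $O(\eps^{-2})$ sets of diameter less than $\eps R'/6$. So it
has a subset $S'$ of diameter less than $\eps R'/6$ with $\#S'\ge\eps^4R'$.
The sets $h_{a,b}+S'$ are disjoint subsets of $(H+H)\cap B(0,7NR')$. Now
\eqref{eq:local} gives $N^2\eps^4R'\le7\eps^{-4}NR'$, that is,
$N\le7\eps^{-8}$. This is false, and the claim follows.

\step{Counting the changes.}
List the good indices as $i_1<i_2<\cdots$, and let $w_a$ satisfy
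\eqref{eq:escape} for the pair $(i_{2a-1},i_{2a})$. If $a<b$, then
\[
 |w_a|\le\eps^{-10}R_{i_{2a}}\le\eps^2R_{i_{2b-1}}
 <\operatorname{dist}(w_b,H).
\]
So $w_b-w_a\notin H$, and in particular $w_b-w_a\notin T-T$. The sets
$T+w_a$ are therefore disjoint subsets of $T+H+H$. By \eqref{eq:good} there
are at least $\lfloor\eps^{-1/5}/2\rfloor$ of them, contrary to
\eqref{eq:doubling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Take an integer $m\ge2+1/\gamma$. For $R\in\{1,2,4,\ldots\}$ and a set
$\Theta$ of directions, let $\mathcal A(R,\Theta)$ be the set of $\zeta$
with $R\le|\zeta|<2R$ whose direction is not in $\Theta$.

\step{Selecting directions.}
Fix a small $\eps$, and divide $\R/\pi\Z$ into $1/\eps$ equal arcs. Start
with $\Theta=\varnothing$ and inspect the scales $R$ in increasing order.
Skip $R$ if $R<\eps^{-12}R'$ for a previously selected scale $R'$.
Otherwise, select $R$ if the set
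\begin{equation}\label{eq:large}
 \mathcal A(R,\Theta)\cap\{|\widehat\mu|\ge2\eps^\gamma\}
\end{equation}
has area greater than $\eps R$. In that case, the part of \eqref{eq:large}
with directions in some one arc $J$ has area greater than $\eps^2R$. Let
$E\subseteq\Gamma$ be the set of centers of the squares of side $\eps$ that
meet this part. Add $J$ and its two neighbors to $\Theta$, and continue.

We have $\#E\ge R$. Each $\zeta\in E$ satisfies $R/2\le|\zeta|\le3R$ and
$|\widehat\mu(\zeta)|\ge\eps^\gamma$, and its direction is within $\eps$ of
$J$. Different selected arcs are at distance at least $\pi\eps$. So
Lemma~\ref{lem:turns} applies, and fewer than $\eps^{-1/4}$ scales are
selected. The final set of directions, which we call $\Theta_\eps$, has
measure at most $3\pi\eps^{3/4}$. The number of scales selected or skipped
is at most $12\eps^{-1/4}\log_2(1/\eps)\le\eps^{-1/2}$. For every other $R$,
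the set \eqref{eq:large} with $\Theta=\Theta_\eps$ has area at most
$\eps R$, so \eqref{eq:energy} gives
\begin{equation}\label{eq:annulus}
 \int_{\mathcal A(R,\Theta_\eps)}|\widehat\mu|^m
 \le\eps R+(2\eps^\gamma)^{m-2}\cdot2CR\le C'\eps R,
\end{equation}
with $C'$ independent of $\eps$ and $R$.

\step{Summation.}
For large $k_0$, put
\[
 \Theta=\bigcup_{k\ge k_0}\Theta_{2^{-k}},\qquad
 a_R=\frac1R\int_{\mathcal A(R,\Theta)}|\widehat\mu|^m.
\]
The $a_R$ are bounded, by \eqref{eq:energy}. For each $k\ge k_0$, at most
$2^{k/2}$ of them exceed $C'2^{-k}$, by \eqref{eq:annulus}. Hence
$\sum_Ra_R<\infty$. In polar coordinates this shows that
$\int_{|t|\ge1}|\widehat\mu(t\theta)|^m\,dt$ is finite for almost every
$\theta$ with direction outside $\Theta$. The measure of $\Theta$ tends to
zero as $k_0\to\infty$, which completes the proof.
\end{proof}

\begin{corollary}\label{cor:planar}
If $E\subseteq\R^2$ is analytic and $\HH^1(E)>0$, then the set
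$P_\xi(E+\cdots+E)$, with $m$ summands, contains an interval for almost
every $\xi$. In particular, an analytic subgroup of $\R^2$ of positive
length projects onto $\R$ in almost every direction.
\end{corollary}

\begin{proof}
Let $\mu$ be a $1$-Frostman measure on a compact subset of $E$. The image
under $P_\xi$ of its $m$-fold convolution has Fourier transform
$\widehat\mu(t,t\xi)^m$. By Theorem~\ref{thm:fourier}, this is integrable in
$t$ for almost every $\xi$. The image measure then has a continuous density,
so its support contains an interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero-one}]
Since $P_\xi$ is Lipschitz, (i) implies (ii). Corollary~\ref{cor:planar},
applied to the group $A\times A$, shows that (ii) implies (iii). Trivially
(iii) implies (i).
\end{proof}

\section{Applications: Cartesian products and projections}
\label{sec:applications}

We first extend the criterion $\dimH A>1/2$ of \cite[Section~3]{YYZ} to its
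endpoint.

\begin{corollary}
If $A$ is an analytic subgroup of $\R$ with $\HH^{1/2}(A)>0$, then $X_A$ is
conull.
\end{corollary}

\begin{proof}
The square of a $\frac12$-Frostman measure on $A$ is a $1$-Frostman measure
on $A\times A$. So $\HH^1(A\times A)>0$, and Theorem~\ref{thm:zero-one}
applies.
\end{proof}

Yu \cite[Corollary~4.2]{Yu} obtains $\dimH(A\times A)=1$ together with
$X_A\ne\varnothing$ for $d=0$. This equality can be achieved for every
$d\le1/2$, with an explicit conull set of multipliers.

\begin{corollary}
For every $d\in[0,1/2]$ there is an $F_\sigma$ $\Q$-vector subspace $A$ with
\[
 \dimH A=d,\qquad\dimP A=1-d,\qquad\dimH(A\times A)=1,
\]
such that $A+\xi A=\R$ for every irrational $\xi$ that is not a Liouville
number. No analytic group of packing dimension less than one has all
Liouville numbers as multipliers.
\end{corollary}

\begin{proof}
The irrationals that are not Liouville numbers are covered by the compact
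sets
\[
 \{\xi\in[-n,n]:|\xi-a/b|\ge1/(nb^n)\text{ for all }a\in\Z,\ b\ge1\}.
\]
Apply Theorem~\ref{thm:construction} with $p=1-d$, and then
\eqref{eq:product}. The Liouville numbers are comeager, so the last
assertion follows from Theorem~\ref{thm:obstruction}.
\end{proof}

\begin{remark}
If $A$ is analytic, $\dimP A<1$, and $X_A\ne\varnothing$, then $X_A$ is both
conull and meager, by Theorems~\ref{thm:zero-one} and~\ref{thm:obstruction}.
So ``almost every'' in Theorem~\ref{thm:zero-one} cannot be replaced by
``every irrational''. We do not determine which conull sets are equal to
$X_A$ for a Borel group $A$, nor the least number of summands for which
Corollary~\ref{cor:planar} holds.
\end{remark}

\end{document}
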